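\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{thm}{Theorem}
\newtheorem{corl}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\mFDR}{\mathrm{mFDR}}
\newcommand{\pen}{\mathrm{pen}}

\title{Error Control for Stepwise Regression with Arbitrary Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stepwise regression is usually stopped with classical F-tests, although these tests ignore selection. We determine what they control. With $d$ features and entry level $d^{-c}$, the worst-case false discovery rate of forward stepwise converges to $\min(1,1/c)$. The upper bound follows from a finite-sample inequality that holds for every design, every mean and every method of search. Rules on the Bonferroni scale, including Revisiting Alpha-Investing, can have false discovery rate near one even when all correlations are small. We then give a randomized procedure with a much stronger guarantee. When the noise variance is known, it prunes a selected model of size $k$ so that, with probability $1-\alpha$, every coefficient in the final model is nonzero and has the reported sign. It runs in polynomial time, needs no condition on the design or the mean, and adds only $O(\sigma^2k\log^4k)$ to the squared error. Consequently, on every design, the oracle inequality of best-subset selection holds up to logarithmic factors with no false selections.

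\medskip\noindent\textbf{Keywords:} Feature Selection, Stepwise Regression, False Discovery Rate, Post-Selection Inference, Interaction.
\end{abstract}

\section{Introduction}

We consider how to choose a predictive set of features while controlling the number that are chosen in error. The data are a fixed matrix $\X\in\mathbb{R}^{n\times d}$ with columns $x_1,\ldots,x_d$ and a response
\begin{equation}\label{eqn:model}
Y=\mu+\epsilon,\qquad \epsilon\sim N_n(0,\sigma^2I_n).
\end{equation}
The columns may be raw measurements or interactions among them. They may be strongly correlated, $d$ may exceed $n$, and $\mu$ is arbitrary. An intercept can be included by projecting it out and replacing $n$ by $n-1$.

For $M\subset\{1,\ldots,d\}$, let $P_M$ project onto the span of the corresponding columns $\X_M$, and let $Q_M=I-P_M$. Best-subset selection minimizes $\|Q_MY\|^2+\lambda|M|$. With $\lambda$ of order $\sigma^2\log d$, its risk is within a factor $O(\log d)$ of the risk of the best model, on any design \cite{FG94,BM01}. Forward stepwise is the greedy version. It repeatedly adds the feature that most reduces $\|Q_MY\|^2$, and stops when the classical p-value of that feature exceeds an entry level.

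These p-values have long been known to lack their nominal distribution \cite{DGK71,PW72}. The usual remedy is to lower the entry level to about $1/d$. This is done by the Bonferroni and Holm rules, the risk inflation criterion (RIC) \cite{FG94}, and stopping rules modeled on false discovery rate procedures \cite{BG09}. Johnson, Stine and Foster \cite{JSF} developed the idea into Revisiting Alpha-Investing (RAI). Their aim was one procedure that searches a large correlated feature space, fits nearly as well as the best subset, and controls false selections without assuming a true linear model.

Two questions underlie that aim. What do classical tests control when the design is arbitrary? Can any procedure combine error control with the accuracy of best-subset selection on every design?

This paper answers the first question exactly and the second up to logarithmic factors. Classical tests control the false discovery rate at level $q$ once the entry level is lowered to about $d^{-1/q}$, and the exponent $1/q$ cannot be reduced. For the second question we obtain more than was asked in \cite{JSF}: the probability of even one error is controlled, and errors are judged in the model that is finally reported.

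Section \ref{sec:results} gives definitions, states the results and relates them to earlier work. Section \ref{sec:classical} explains the behavior of classical tests. Section \ref{sec:certify} presents the new procedure. Section \ref{sec:poly} applies both to interaction search, and Section \ref{sec:disc} concludes. Proofs are in the appendices.

\section{Notation and Results}\label{sec:results}

When $Q_Mx_j\ne0$, write $v_{j.M}=Q_Mx_j/\|Q_Mx_j\|$. As in \cite{JSF}, the null hypothesis for adding $j$ to $M$ is
\begin{equation}\label{eqn:null}
H^{M,j}:\ P_{M\cup j}\,\mu=P_M\,\mu,\qquad\text{equivalently}\qquad \ip{v_{j.M}}{\mu}=0 .
\end{equation}

A \emph{path} is a sequence $j_1,\ldots,j_R$ of linearly independent features with $0\le R<n$. Put $M_t=\{j_1,\ldots,j_t\}$, $v_t=v_{j_t.M_{t-1}}$, $\theta_t=\ip{v_t}{\mu}$ and $z_t=\ip{v_t}{Y}$. The classical p-value $p_t$ is the upper tail probability of
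\[
\frac{z_t^2}{\|Q_{M_t}Y\|^2/(n-t)}
\]
under the $F_{1,n-t}$ distribution. It does not use $\sigma$.

\begin{defn}[Error Rates]
For a random path, let $V$ count the steps with $\theta_t=0$, and set
\[
\FDR=\E\,\frac{V}{\max(R,1)},\qquad \mFDR=\frac{\E V}{\E R+1}.
\]
Let $V^\pm\ge V$ count the steps with $\theta_tz_t\le0$, so that sign errors are included. Define $\FDR^\pm$ and $\mFDR^\pm$ by using $V^\pm$ in place of $V$.
\end{defn}

The first theorem places no restriction on how the path is found. The search may be greedy, randomized or informal.

\begin{thm}\label{thm:upper}
Let $0<\alpha<1$, and suppose a procedure returns a path with $p_t\le\alpha$ at every step. For all $n$, $\X$, $\mu$, $\sigma$ and $q>0$,
\[
\Prob\left(\frac{V^\pm}{\max(R,1)}\ge q\right)\le 3d\,\alpha^{q},
\qquad\text{and}\qquad
\max(\FDR^\pm,\mFDR^\pm)\le\frac{\log(9d)}{\log(1/\alpha)} .
\]
\end{thm}

Although this bound allows for an adversarial search, ordinary forward stepwise attains it.

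\begin{thm}\label{thm:sharp}
Let $W_d(\alpha)$ be the supremum, over $n$, $\X$, $\mu$ and $\sigma$, of the $\FDR$ of forward stepwise with $d$ features and entry level $\alpha$. For every $c>0$,
\[
\lim_{d\to\infty}W_d(d^{-c})=\min(1,1/c).
\]
The same limit holds for $\FDR^\pm$.
\end{thm}

For large $n$, the F-to-enter needed for level $q$ is therefore $(2/q+o(1))\log d$, which is the RIC threshold divided by $q$. At the RIC threshold itself, strong correlation is not needed for failure.

\begin{thm}\label{thm:fail}
Fix $\delta>0$ and the tuning constants of RAI. There is a sequence of problems $(\X,\mu)$, indexed by $d$, with $|\ip{x_j}{x_{j'}}|\le\delta\|x_j\|\|x_{j'}\|$ for all $j\neq j'$, on which each of the following has $\liminf\FDR\ge1-\delta$ and $\liminf\mFDR\ge1-\delta$:
\begin{enumerate}
\item[(a)] forward stepwise, stopped at the first $t$ with $p_t>\alpha_t$, whenever $\alpha_t=d^{-1+o(1)}$ for each fixed $t$;
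\item[(b)] the procedures RAI and RAI$^+$ of \cite{JSF}.
\end{enumerate}
The sample size can be taken of order $\log^4d$, or arbitrarily large.
\end{thm}

Part (a) covers the Bonferroni, Holm and RIC rules. Part (b) bears on Corollary 1 of \cite{JSF}, which states that RAI controls mFDR under arbitrary correlation. That corollary is derived under an augmented null hypothesis, which also asserts the earlier hypotheses that were not rejected. Theorem \ref{thm:fail} shows that its conclusion is false for the hypotheses (\ref{eqn:null}) themselves. The $R^2$ guarantee in \cite{JSF} is a separate result and is not at issue.

We turn to errors in the final model. Its target is $\beta^M=(\X_M'\X_M)^{-1}\X_M'\mu$, the coefficient vector of the best approximation to $\mu$ from $\X_M$ \cite{Berk13,GHT13}. Define
\[
T(k)=\{\log_2(8k)\}^3\,\log(8k/\alpha).
\]
Algorithm \ref{alg:CBE} in Section \ref{sec:certify} reserves a fraction $\omega\in(0,1)$ of the information in $Y$. It runs any selection method on the rest and then prunes the result.

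\begin{thm}\label{thm:certify}
Suppose $\sigma$ is known. Let $S$ be the model chosen by the selection method in Algorithm \ref{alg:CBE}, let $k=|S|\ge1$, and let $(M,\hat\beta)$ be the output. For all $\X$ and $\mu$, the following hold together with probability at least $1-\alpha$, conditionally on $S$.
\begin{enumerate}
\item[(a)] Every $j\in M$ has $\hat\beta_j\neq0$ and $|\hat\beta_j-\beta^M_j|\le\frac27|\hat\beta_j|$. In particular, $\beta^M_j$ is nonzero and has the sign of $\hat\beta_j$.
\item[(b)] $\|\X_M\hat\beta-\mu\|^2\le\|Q_S\mu\|^2+49\,\omega^{-1}\sigma^2\,k\,T(k)$.
\end{enumerate}
Apart from the selection method, the algorithm runs in polynomial time.
\end{thm}

\begin{corl}\label{cor:oracle}
Let $\pen(k)=100\,\sigma^2k\{\log(2d/\alpha)+T(k)\}$, with $\pen(0)=0$. Run Algorithm \ref{alg:CBE} with $\omega=1/2$ and best-subset selection under this penalty. For all $\X$ and $\mu$, with probability at least $1-2\alpha$, statement (a) holds and
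\[
\|\X_M\hat\beta-\mu\|^2\le3\min_{B\subset\{1,\ldots,d\}}\left\{\|Q_B\mu\|^2+\pen(|B|)\right\}.
\]
\end{corl}

These results differ from earlier work on inference after selection in what they control. Selective inference gives exact p-values for individual steps of forward stepwise \cite{TTLT16}, but the guarantee for the ForwardStop rule requires independent p-values \cite{GWCT16}. Independence is obtained in \cite{FTTT15} for a different null hypothesis, that the current model is correct. Simultaneous inference \cite{Berk13} allows any search, as Theorem \ref{thm:upper} does, but its critical value can grow like the square root of the model size. The critical value in Theorem \ref{thm:upper} involves only $d$ and $q$. Dobriban \cite{Dob26} recently showed that the Benjamini--Hochberg procedure can exceed its level for a fixed family of correlated Gaussian tests. The failure in Theorem \ref{thm:fail} is different in kind, since it affects the Bonferroni rule, which is valid for every fixed family.

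Sample splitting \cite{WR09,RWG19} and randomization of the response \cite{TT18,RY23} give valid intervals for $\beta^S$, some of which will contain zero. Removing those features changes the target for all the others, so the intervals do not certify the pruned model. This difficulty disappears if $S$ is assumed to contain a true model whose coefficients are all detectable. Theorem \ref{thm:certify} makes no such assumption.

Two ideas in our proofs are borrowed. One is splitting a Gaussian response by adding noise \cite{TT18,RY23}. The other is bounding overfitting by counting the possible transcripts of an adaptive analysis \cite{Dwork15,BH15}. Both Theorem \ref{thm:upper} and Theorem \ref{thm:certify} combine such a count with the orthogonality of successive steps.

\section{Classical Tests on a Selected Path}\label{sec:classical}

\subsection{Why Orthogonality Does Not Give Validity}

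Each test direction $v_t$ is orthogonal to the features already selected. This suggests that the next test sees fresh noise. An informal example shows why it does not.

Let $x_j=u_j+h$, where $h,u_1,\ldots,u_d$ are orthonormal, and let $\mu$ be a large positive multiple of $h$. The features are equally good proxies for $h$. The first step is a true discovery, but the winner $j^*$ is decided by noise, so $\ip{u_{j^*}}{\epsilon}\approx\sigma\sqrt{2\log d}$. The unit vector $(u_{j^*}-h)/\sqrt2$ is orthogonal to the winner, and it carries noise of about $\sigma\sqrt{\log d}$. Any later feature that loads on $h$ inherits part of this bias.

We call this the \emph{carry-over effect}. Unlike the ranking and testing effects described in \cite{JSF}, it is absent in orthogonal designs. It also accumulates: the noise left by many true steps can pay for a later false step at a very stringent level.

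\subsection{What Orthogonality Does Give}

Noise that has been used by one step cannot be used by another. For a fixed path this takes the following form.

\begin{lemma}\label{lem:fixed}
For a nonrandom path and any set $I$ of its steps,
\[
\Prob(\theta_tz_t\le0\text{ and }p_t\le\alpha\text{ for all }t\in I)\le\alpha^{|I|}.
\]
\end{lemma}

There are at most $d^R$ paths of length $R$. Thus the search gains at most $\log d$ per step on the scale of log-probability, while each false step costs $\log(1/\alpha)$. Theorem \ref{thm:upper} expresses this balance.

To prove Theorem \ref{thm:sharp}, we build a design on which the greedy search wastes almost none of its gain. Nearly every step chooses among a constant fraction of the features. The true steps store their noise in the residual of a shared factor, and the false steps then spend it in equal portions.

\section{Certifying the Final Model}\label{sec:certify}

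Suppose that $S$ has been selected and that an independent copy of the response is available. Backward elimination removes an insignificant feature, refits, and repeats. Since the copy is reused, the carry-over effect returns. There are two simple protections. A Scheff\'e threshold allows an additional squared error of order $\sigma^2k^2$, and a fresh copy for each deletion allows one of order $\sigma^2k^2\log k$. Bounds from differential privacy \cite{Dwork15,ZJ23} also lose a power of the number of adaptive steps.

Algorithm \ref{alg:CBE} uses about $\log_2k$ copies, arranged in levels with decreasing thresholds. A level may delete a feature only when all lower levels accept the current model. After each deletion, control returns to level zero.

\begin{algorithm}[ht]
\caption{Certified Backward Elimination}\label{alg:CBE}
\begin{algorithmic}
\STATE \textbf{Input:} $\X$, $Y$, $\sigma$, level $\alpha$, fraction $\omega$, a selection method.
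\STATE Let $U,U_0,U_1,\ldots$ be independent $N_n(0,I)$ vectors.
\STATE $Y^A=Y+\sigma\sqrt{\omega/(1-\omega)}\,U$ \ and \ $Y^B=Y-\sigma\sqrt{(1-\omega)/\omega}\,U$.
\STATE Select a linearly independent set $S$ using $(\X,Y^A)$. If $S=\emptyset$, return the empty model.
\STATE \textbf{Set:} $k=|S|$, \ $L=\lfloor\log_2k\rfloor+1$, \ $\tilde\sigma^2=(L+1)\sigma^2/\omega$, \ $\Delta=7\sqrt{\log(8k/\alpha)}$, \ $M=S$.
\STATE For $l=0,\ldots,L$, let $Y_l=Y^B+\tilde\sigma\big(U_l-\frac1{L+1}\sum_{i=0}^LU_i\big)$ and $\lambda_l=(L+1-l)\tilde\sigma\Delta$.
\WHILE{$|\ip{v_{j.M\setminus j}}{Y_l}|<\lambda_l$ for some $l$ and some $j\in M$}
\STATE Take the smallest such $l$, and for that $l$ the smallest such $j$.
\STATE $M=M\setminus j$ \COMMENT{a deletion at level $l$}
\ENDWHILE
\STATE \textbf{Return:} $M$ and the least-squares coefficients $\hat\beta$ of $Y_L$ on $\X_M$.
\end{algorithmic}
\end{algorithm}

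A deletion at level $l+1$ exhibits a direction in which $Y_l$ and $Y_{l+1}$ disagree, and these directions are orthogonal. A copy can be overfitted only in proportion to the number of deletions it has made. Together these facts force each level to make at most half as many deletions as the level below. The top level therefore makes none. It approves the final model without having influenced it. A few remarks are useful.

\begin{enumerate}
\item No eigenvalue or submodularity condition appears, because the loss from deleting a feature is exactly the squared signal in the direction tested.
\item Any bound on $\|Q_S\mu\|^2$ and $|S|$ for forward stepwise, RAI or the lasso transfers to the certified model. The selection method sees noise variance $\sigma^2/(1-\omega)$.
\item The cost does not involve $d$. If $T(k)=o(\log d)$, we can let $\omega\to0$ while keeping the cost $o(\sigma^2k\log d)$. It is then of smaller order than the usual price of selection.
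\end{enumerate}

\section{Searching Interaction Spaces}\label{sec:poly}

The interaction search in \cite{JSF} starts from $m$ raw features. At each step it may enter a raw feature or the product of two, possibly equal, features already selected. The order of the interactions is unrestricted, so the feature space is infinite. However, at most $m+t(t-1)/2$ candidates are available at step $t$. The proof of Theorem \ref{thm:upper} uses $d$ only to bound the number of paths of length $R$ by $d^R$, which gives the following.

\begin{corl}
For any such search, Theorem \ref{thm:upper} holds with $d=m+n^2$.
\end{corl}

Theorem \ref{thm:certify} applies without change. Running the interaction search on $Y^A$ and pruning gives a polynomial in which, with probability $1-\alpha$, every term contributes given all the other reported terms. Pruning may remove a lower-order term that served only to reach a higher-order one.

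\section{Discussion}\label{sec:disc}

Classical stepwise tests have a guarantee that holds on every design, and its worst-case value is the ratio of $\log d$ to $\log(1/\alpha)$. The entry levels this requires are far stricter than those in use. Randomized pruning avoids that price and controls the familywise error rate in the reported model.

The results have limits. The designs in Theorems \ref{thm:sharp} and \ref{thm:fail} are constructed to be unfavorable, and they do not describe typical data. Theorem \ref{thm:certify} requires Gaussian noise of known variance, and its constants are too large for routine use. We also do not know whether $T(k)$ can be reduced to $O(\log k)$. If it can, error control would cost only a constant factor in the oracle inequality at every model size.

\begin{thebibliography}{99}\small
\bibitem{BG09} Y. Benjamini and Y. Gavrilov. A simple forward selection procedure based on false discovery rate control. \emph{Ann. Appl. Stat.}, 2009.
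\bibitem{Berk13} R. Berk, L. Brown, A. Buja, K. Zhang and L. Zhao. Valid post-selection inference. \emph{Ann. Statist.}, 2013.
\bibitem{BM01} L. Birg\'e and P. Massart. Gaussian model selection. \emph{J. Eur. Math. Soc.}, 2001.
\bibitem{BH15} A. Blum and M. Hardt. The ladder: a reliable leaderboard for machine learning competitions. \emph{ICML}, 2015.
\bibitem{Dob26} E. Dobriban. The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208, 2026.
\bibitem{DGK71} N. Draper, I. Guttman and H. Kanemasu. The distribution of certain regression statistics. \emph{Biometrika}, 1971.
\bibitem{Dwork15} C. Dwork, V. Feldman, M. Hardt, T. Pitassi, O. Reingold and A. Roth. Generalization in adaptive data analysis and holdout reuse. \emph{NeurIPS}, 2015.
\bibitem{FTTT15} W. Fithian, J. Taylor, R. Tibshirani and R. J. Tibshirani. Selective sequential model selection. arXiv:1512.02565, 2015.
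\bibitem{FG94} D. Foster and E. George. The risk inflation criterion for multiple regression. \emph{Ann. Statist.}, 1994.
\bibitem{GHT13} M. G'Sell, T. Hastie and R. Tibshirani. False variable selection rates in regression. arXiv:1302.2303, 2013.
\bibitem{GWCT16} M. G'Sell, S. Wager, A. Chouldechova and R. Tibshirani. Sequential selection procedures and false discovery rate control. \emph{J. R. Stat. Soc. B}, 2016.
\bibitem{JSF} K. Johnson, R. Stine and D. Foster. Fitting high-dimensional interaction models with error control. arXiv:1510.06322.
\bibitem{LM00} B. Laurent and P. Massart. Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.}, 2000.
\bibitem{PW72} P. Pope and J. Webster. The use of an F-statistic in stepwise regression procedures. \emph{Technometrics}, 1972.
\bibitem{RY23} D. G. Rasines and G. A. Young. Splitting strategies for post-selection inference. \emph{Biometrika}, 2023.
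\bibitem{RWG19} A. Rinaldo, L. Wasserman and M. G'Sell. Bootstrapping and sample splitting for high-dimensional, assumption-lean inference. \emph{Ann. Statist.}, 2019.
\bibitem{TT18} X. Tian and J. Taylor. Selective inference with a randomized response. \emph{Ann. Statist.}, 2018.
\bibitem{TTLT16} R. J. Tibshirani, J. Taylor, R. Lockhart and R. Tibshirani. Exact post-selection inference for sequential regression procedures. \emph{J. Amer. Statist. Assoc.}, 2016.
\bibitem{WR09} L. Wasserman and K. Roeder. High-dimensional variable selection. \emph{Ann. Statist.}, 2009.
\bibitem{ZJ23} T. Zrnic and M. Jordan. Post-selection inference via algorithmic stability. \emph{Ann. Statist.}, 2023.
\end{thebibliography}

\appendix

\section{}\label{app:upper}

\begin{proof}[Proof of Lemma \ref{lem:fixed}]
Complete $v_1,\ldots,v_R$ to an orthonormal basis of $\mathbb{R}^n$. The coordinates $z_1,\ldots,z_n$ of $Y$ are independent $N(\theta_s,\sigma^2)$ variables, and $\|Q_{M_t}Y\|^2=\sum_{s>t}z_s^2$.

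For $t\in I$, the density of $z_t$ on $\{z:\theta_tz\le0\}$ is at most the $N(0,\sigma^2)$ density. The probability therefore does not decrease if we center these coordinates and drop their sign restrictions.

The indicator of the remaining event is nonincreasing in $z_s^2$ for each $s\notin I$. Since $z_s^2$ is stochastically smallest at $\theta_s=0$, we may center these coordinates as well.

With all coordinates centered, the ratios $z_t^2/\sum_{s\ge t}z_s^2$ are independent Beta$(\frac12,\frac{n-t}2)$ variables. The $p_t$ are then independent and uniform, and the probability is $\alpha^{|I|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
There are at most $d^r$ paths of length $r\ge1$. Each has at most $2^{r-1}$ sets of steps of any given size. By Lemma \ref{lem:fixed}, for $x\ge0$,
\begin{equation}\label{eqn:union}
\Prob(R\ge1,\ V^\pm\ge qR+x)\le\frac{\alpha^x}2\sum_{r\ge1}(2d\alpha^q)^r .
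\end{equation}
Take $x=0$. If $d\alpha^q\le1/3$, the right side is $d\alpha^q/(1-2d\alpha^q)\le3d\alpha^q$. Otherwise the first claim is trivial. Integrating $\min(1,3d\alpha^q)$ over $q>0$ gives
\[
\FDR^\pm\le\frac{\log(3d)+1}{\log(1/\alpha)}\le\frac{\log(9d)}{\log(1/\alpha)}.
\]
Next take $q=\log(4d)/\log(1/\alpha)$. The right side of (\ref{eqn:union}) becomes $\alpha^x/2$. Integrating over $x>0$ gives $\E(V^\pm-qR)\le1/\{2\log(1/\alpha)\}\le q$, so $\mFDR^\pm\le q$.
\end{proof}

\section{}\label{app:sharp}

\subsection{Scores and Offsets}

This subsection serves both constructions. Let $\sigma=1$, $\kappa=\sqrt{2\log d}$ and $y=Y/\kappa$. The \emph{score} of $j$ given $M$ is
\[
Z_j=|\ip{x_j}{Q_My}|/\|Q_Mx_j\|.
\]
Forward stepwise chooses the largest score.

In both constructions $\log d$, $\operatorname{rank}\X$ and $\|\mu\|^2$ are $o(n)$. Hence $\|Q_MY\|^2/n\to1$ in probability, uniformly in $M$, and the F-statistic is $\kappa^2Z_j^2(1+o(1))$. Recall that $\log\Prob(F_{1,\nu}>x)\sim-x/2$ when $x\to\infty$ and $x=o(\nu)$. An entry level $d^{-c+o(1)}$ is therefore a threshold $\sqrt c+o(1)$ for the score.

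A score is a continuous function of the Gram matrix of $M\cup j$ and the inner products of these features with $y$, wherever that matrix is nonsingular. For models of bounded size with bounded inner products and nonsingular limiting Gram matrices, changes of $o(1)$ in these quantities change scores by $o(1)$.

Our features fall into a fixed number of classes. A feature in class $i$ has the form $x_j=u_j+h_i$, where the $u_j$ are orthonormal and orthogonal to all the $h_i$. Let $g_j=\ip{u_j}{\epsilon}/\kappa$, and suppose $\ip{u_j}{\mu}/\kappa=a_i$ throughout class $i$. For $j\notin M$ in class $i$,
\begin{equation}\label{eqn:score}
Z_j=\frac{|g_j+A_i|}{\sqrt{1+G_{ii}}},\qquad A_i=a_i+\ip{h_i}{Q_My},\qquad G_{ii'}=\ip{h_i}{Q_Mh_{i'}}.
\end{equation}
We call $A_i$ the \emph{offset} of the class. When this feature enters, one Gram--Schmidt step gives
\begin{equation}\label{eqn:update}
A_{i'}\leftarrow A_{i'}-\frac{G_{ii'}(g_j+A_i)}{1+G_{ii}},\qquad
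G_{i'i''}\leftarrow G_{i'i''}-\frac{G_{ii'}G_{ii''}}{1+G_{ii}} .
\end{equation}

\subsection{Proof of Theorem \ref{thm:sharp}}

Theorem \ref{thm:upper} gives the upper bound for $\FDR^\pm$, so it suffices to bound $\FDR$ from below. For $c<1$, take an orthonormal design with $\mu=0$ and $n=d^2$. The largest score tends to $1>\sqrt c$, and every selection is false. The case $c=1$ follows from Theorem \ref{thm:fail}(a). For the rest of the proof, fix $c'>c>1$ and take $n=d^2$.

\medskip\noindent\emph{Step 1: the classes.}
Fix a large integer $N$ and put $k=N^3$. Let $r$ be the largest multiple of $N$ for which
\[
\beta^2:=\frac{k^2}{r(N^2+k)}\ge c'-1 .
\]
As $N\to\infty$, both $\beta^2$ and $k/r$ tend to $c'-1$. We let $d\to\infty$ with $N$ fixed. Constants in $O(\cdot)$ bounds involving $N$ depend only on $c'$.

Let $\|h_0\|=1/N$. Choose $w_1,\ldots,w_r$ orthogonal to $h_0$ with $\ip{w_i}{w_{i'}}=\mathbf 1\{i=i'\}-1/r$, and set
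\[
h_i=\beta w_i-(k/r)h_0,\qquad i=1,\ldots,r.
\]
Let $D=(k+r)/N$. Reserve $2(D-1)$ columns for Step 3, and divide the others equally among classes $0,\ldots,r$. At most $r$ columns are left over. Make them orthogonal to everything else, including $\mu$, so that their scores are $o(1)$.

We work on an event, of probability tending to one, on which the following hold. In each class, the $k+1$ largest $g_j$ are $1+o(1)$ and the smallest is $-1+o(1)$. The projection of $\epsilon/\kappa$ on the span of the $h_i$, and of the vectors $e_s,f_s$ introduced below, is $o(1)$. In Steps 1 and 2 we omit $o(1)$ terms.

The planned path takes $k$ features from class 0 and then one from each other class, always with $g_j=1$. After $t\le k$ steps, (\ref{eqn:update}) gives, for $i,i'\ge1$,
\[
G_{00}=\frac1{N^2+t},\qquad G_{0i}=-\frac kr\,G_{00},\qquad
G_{ii'}=\beta^2\Big(\mathbf 1\{i=i'\}-\frac1r\Big)+\frac{k^2}{r^2}G_{00}.
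\]
It also shows that $(1+A_0)(N^2+t)$ is unchanged by a step from class 0.

At $t=k$ we have $G_{ii'}=\beta^2\mathbf 1\{i=i'\}$. The contribution of the noise to $A_0$ is then $-k/(N^2+k)$, so its contribution to each other $A_i$ is $\beta^2$. By (\ref{eqn:update}), this contribution and the values $G_{ii}$ and $G_{0i}$ stay fixed until class $i$ is used.

\medskip\noindent\emph{Step 2: a mean for each phase.}
Split the planned path into $D$ phases of $N$ steps, and choose
\[
\sqrt{c'}>\tau_1>\cdots>\tau_D=\sqrt c .
\]
For now, allow a different mean $\kappa\nu^{(s)}$ in each phase $s$. We choose it so that the greedy rule makes the $N$ planned selections with scores above $\tau_s$, after which all scores are below $\tau_s$. All these inequalities will hold with margins that do not depend on $d$.

Let $n_i$ be the planned number of selections from class $i$ before phase $s$. Take
\[
\nu^{(s)}=\sum_ia_i\Big(n_ih_i+\sum_{j\in\text{class }i}u_j\Big).
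\]
For any $M$ with these counts, $Q_M\nu^{(s)}=\sum_ia_i\sum_{j\in\text{class }i\setminus M}u_j$. The mean thus contributes exactly $a_i$ to $A_i$. The contribution of the noise has a nonrandom limit, so nonrandom values of $a_i$ give any desired offsets at the start of the phase.

First let $s\le k/N$. Set $A_i=0$ for $i\ge1$, and choose $A_0$ so that $(1+A_0)(N^2+t)=\tau_s(N^2+sN)$. Throughout the phase, $\tau_s\le1+A_0\le\tau_s(1+1/N)$. In particular $A_0>0$, so the best score in class 0 occurs at $g_j=1$. It equals
\[
\frac{\tau_s(N^2+sN)}{\sqrt{(N^2+t)(N^2+t+1)}},
\]
which is above $\tau_s$ for $t<sN$ and below $\tau_s$ for $t=sN$. Each step moves the other offsets by $O(N^{-2})$. The other scores therefore stay below $1+O(1/N)$, which is less than $\sqrt c$ for large $N$.

Now let $s>k/N$, and call the next $N$ unused classes \emph{active}. For these take $a_i=0$, so that $A_i=\beta^2$. Set all other offsets to zero. The best score in an active class occurs at $g_j=1$ and equals $\sqrt{1+\beta^2}\ge\sqrt{c'}>\tau_s$. By (\ref{eqn:update}), entering this feature sets its own offset to zero, changes $A_0$ by $O(N^{-3})$, and leaves the other offsets unchanged. Thus each active class contributes one feature, in some order. All other scores stay below $1+O(N^{-2})<\sqrt c$.

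\medskip\noindent\emph{Step 3: a single mean.}
We add features whose entry has the effect of changing the mean. Let $b_i^{(s)}$ be the common value of $\ip{x_j}{\nu^{(s)}}$ on class $i$. It does not depend on $d$. Let $\eta=1/\log d$, and take new orthonormal vectors $e_s,f_s$ for $s<D$. Replace each feature in class $i$ by
\[
\tilde x_j=x_j+\eta\sum_{s<D}\big(b_i^{(s)}-b_i^{(s+1)}\big)f_s .
\]
Add the pairs of features $e_s$ and $e_s+\eta^2f_s$, and put
\[
\mu/\kappa=\nu^{(D)}+\sum_{s<D}\big(\tau_se_s+\eta^{-1}f_s\big).
\]

Suppose that pairs $1,\ldots,s-1$ are in the model, and project them out. The Gram matrix of the $\tilde x_j$ is then within $O(\eta^2)$ of that of the $x_j$, entry by entry. Their inner products with $\mu/\kappa$ telescope to $b_i^{(s)}$. Their scores are therefore those of phase $s$, up to $o(1)$.

A member of an unused pair $s'$ has inner products $O(\eta^3)$ with the $\tilde x_j$, and its score is $\tau_{s'}+o(1)$. By Step 2, forward stepwise completes phase $s$ and then, if $s<D$, enters a member of pair $s$. The normalized residual of the other member is now within $O(\eta)$ of $\pm f_s$, and its score is $\eta^{-1}+O(1)$. All other scores remain bounded, so this member enters next, and phase $s+1$ begins. After phase $D$, all scores are below $\sqrt c$ and the procedure stops.

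\medskip\noindent\emph{Step 4: exact null hypotheses.}
Let class $i\ge1$ be active in phase $s$, and let $M$ be the model at the start of that phase. Consider $\zeta_i=\ip{\tilde x_j}{Q_M\mu}/\kappa$ for $j$ in class $i$. By symmetry within classes, $\zeta_i$ is the same for all such $j$ and all $M$ with the planned counts. It is $o(1)$, because $a_i=0$ in that phase.

Subtract $\zeta_i\sum_{j\in\text{class }i}u_j$ from $\mu/\kappa$, treating the classes in order of phase and computing each $\zeta_i$ after the earlier corrections. Each correction makes its own $\zeta_i$ zero. It does not affect those already treated, since these $u_j$ are orthogonal to the models and features involved. Inner products change by $o(1)$, so Step 3 remains valid.

Entering a null feature leaves $Q_M\mu$ unchanged. Hence all $N$ selections in such a phase are exactly null. With probability tending to one, $V\ge r$ and $R=k+r+2(D-1)$, so
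\[
\liminf_{d\to\infty}W_d(d^{-c})\ge\frac{r}{(k+r)(1+2/N)} .
\]
The right side tends to $1/c'$ as $N\to\infty$. Letting $c'\downarrow c$ completes the proof. \qed

\section{}\label{app:fail}

We recall the procedures of \cite{JSF}. RAI has a nominal level $q$ and a ratio $\rho\in(0,1)$, and it starts with wealth $q$. In pass $s$ it visits the unselected features in column order. For each it pays $\alpha^{(s)}$, the classical level corresponding to a squared partial correlation of $\rho^s$. If the feature exceeds that threshold, it enters and the wealth increases by $q$. The procedure stops when the wealth becomes negative. RAI$^+$ repeats each pass until no feature enters.

\begin{proof}[Proof of Theorem \ref{thm:fail}]
\emph{The design.} Fix a small $a>0$ with $1+a^2<\rho^{-1/2}$, and an integer $r\ge1/a$. Put
\[
a'=\frac a{1+a},\qquad\lambda=\frac1{8r},\qquad\beta^2=\frac{\lambda a'}4,\qquad\gamma=\frac{1+a^2}4,\qquad b=\sqrt{1+a}-\frac14 .
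\]
Let $\|h_0\|^2=a$. Choose $w_1,\ldots,w_r$ orthogonal to $h_0$ with $\ip{w_i}{w_{i'}}=\beta^2\mathbf 1\{i=i'\}-\lambda^2a'$. This matrix is positive definite because $\beta^2>r\lambda^2a'$. Set $h_i=w_i-\lambda h_0$. Since $h_0,\ldots,h_r$ are linearly independent, we can define $\mu$ in their span by
\[
\ip{h_0}{\mu}/\kappa=b,\qquad\ip{h_i}{\mu}/\kappa=-\lambda a'b\quad(i\ge1).
\]

The first columns form a \emph{noise class} of $\lceil d^{(1+\rho)/2}\rceil$ features $x_j=u_j$. Next comes class 0, with $\lceil d^{\gamma^2}\rceil$ features. Classes $1,\ldots,r$ share the rest as equally as possible.

To keep the rank small, we take the unit vectors $u_j$ to be only nearly orthogonal within a class, with inner products at most $1/\log d$ in absolute value. Random sign vectors show that this is possible in dimension $O(\log^3d)$. The $u_j$ of different classes lie in mutually orthogonal subspaces, orthogonal to all the $h_i$. Thus $\operatorname{rank}\X=O(\log^3d)$, and all correlations are at most $a+o(1)$ in absolute value. Formulas (\ref{eqn:score}) and (\ref{eqn:update}) hold up to $o(1)$ for models of bounded size. Finally, take any integer $s$ with $\rho^{-s}\ge\log^3d$, and let $n=\lceil(\kappa^2+\kappa)\rho^{-s}\rceil$.

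By the Sudakov--Fernique inequality and Gaussian concentration, the following hold outside an event of probability $o(\log^{-3}d)$. In a class of size $d^{x^2+o(1)}$, both $\max g_j$ and $\max|g_j|$ are $x+o(1)$. The projection of $\epsilon/\kappa$ on the span of the $h_i$ is $o(1)$. Also $\|Q_MY\|^2/n=1+o(1)$ for all $M$. We work on this event and omit $o(1)$ terms. The entry threshold for scores is 1.

\medskip\noindent\emph{The first selection.}
Scores in the noise class are below 1. The best score in class 0 is $1+a^2/(4\sqrt{1+a})$. Scores in classes $i\ge1$ are at most $1+\lambda a'b\le1+a^2/8$. Whether the search is greedy or in column order, the first feature to enter therefore comes from class 0. Its noise value $g$ lies in $[1/4,\gamma]$.

After it enters, $G_{00}=a'$, $G_{0i}=-\lambda a'$ and $G_{ii'}=\beta^2\mathbf 1\{i=i'\}$ for $i,i'\ge1$. For $j$ in a class $i\ge1$ we have, exactly,
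\[
\ip{x_j}{Q_M\mu}/\kappa=-\lambda a'b+\frac{\lambda ab}{1+a}=0 .
\]
The same inner product vanishes in the noise class. Entering a null feature does not change $Q_M\mu$, so all further selections are false as long as none comes from class 0.

\medskip\noindent\emph{The next $r$ selections.}
Each class $i\ge1$ now has offset $A_i=\lambda a'g\in[\beta^2,(1+a^2)\beta^2]$. Its best score is at least $\sqrt{1+\beta^2}>1$. Selections from the other classes $i'\ge1$ do not affect it.

A feature that enters from class $i$ has $g_j\ge\sqrt{1+\beta^2}-A_i\ge1-\beta^2$. The new offset is $(A_i-g_j\beta^2)/(1+\beta^2)$, which lies in $[0,\beta^2(a^2+\beta^2)]$. The remaining scores in the class are then at most
\[
\frac{1+\beta^2(a^2+\beta^2)}{\sqrt{1+\beta^2/(1+\beta^2)}},
\]
which is less than 1 for small $a$.

In class 0, the numerators $g_j+A_0$ after the first selection are positive and at most
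\[
\gamma-g+\frac{g+b}{1+a}=1-\frac a2+O(a^2).
\]
Each selection from a class $i\ge1$ raises them by at most $\lambda a'(1+a^2)$, for a total of at most $a/8+O(a^2)$. They stay below 1 for small $a$. Hence each class $i\ge1$ contributes exactly one feature, after which all scores are below 1. The procedures in (a) stop with $R=r+1$ and $V=r$.

\medskip\noindent\emph{The wealth of RAI.}
Before pass $s$ the threshold for scores is at least $\rho^{-1/2}$, so nothing enters. In pass $s$ it is 1, and the $r+1$ features above enter. A repetition of this pass by RAI$^+$ adds none.

These passes are affordable. A Beta$(\frac12,\nu)$ variable exceeds $x$ with probability at most $e^{-\nu x}$. Hence $\alpha^{(s-i)}\le\exp\{-(\kappa^2+\kappa-1)\rho^{-i}/2\}$ for $i\ge0$, and the total spent is $O(e^{-\kappa/2})=o(1)$.

In pass $s+1$ each test costs $d^{-\rho+o(1)}$. The total wealth ever available is at most $q(1+\operatorname{rank}\X)$. It is exhausted after $d^{\rho+o(1)}$ tests, which is before the end of the noise class. Any additional selections are therefore false.

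In all cases $V\ge r$ and $R=V+1$ on our event. Since $R\le\operatorname{rank}\X$ always, the complementary event contributes $o(1)$ to $\E R$. Thus $\liminf\FDR\ge r/(r+1)$ and $\liminf\mFDR\ge r/(r+2)$. Take $a$ small and $r$ large.
\end{proof}

\section{}\label{app:certify}

We use the following consequence of Lemma 1 of \cite{LM00}: for $x>0$,
\begin{equation}\label{eqn:chisq}
\Prob(\chi^2_\nu>2\nu+3x)\le e^{-x}.
\end{equation}

A covariance calculation shows that $Y^A$ and $Y^B$ are independent, with mean $\mu$ and covariance matrices $\sigma^2I/(1-\omega)$ and $\sigma^2I/\omega$. In the same way, conditionally on $S$, the vectors $\xi_l=(Y_l-\mu)/\tilde\sigma$ are independent $N_n(0,I)$. We condition on $S$ and write $\Lambda=\log(8k/\alpha)>2$.

Deleting $j$ from $M$ removes the direction $v_{j.M\setminus j}$ from the span of the model. The deleted directions are therefore orthonormal. Let $K_l$ be the number of deletions at level $l$, and let $\Pi_l$ project onto the span of their directions. For the final model $M$,
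\begin{equation}\label{eqn:decomp}
P_S=P_M+\Pi_0+\cdots+\Pi_L .
\end{equation}

\begin{lemma}\label{lem:replay}
Let $0\le l\le l'\le L$ with $l'\in\{l,l+1\}$. With probability at least $1-\frac{64}{63}e^{-\Lambda}$,
\[
\|\Pi_{l'}\xi_l\|^2\le2K_{l'}+3(2K_l+1)\Lambda .
\]
\end{lemma}

\begin{proof}
Condition on all copies except $Y_l$. A \emph{list} of length $K$ consists of $K$ pairs $(t,j)$, with distinct step numbers $t\le k$ and features $j\in S$. There are at most $k^{2K}$ such lists.

For each list, define a replay of the algorithm that never reads $Y_l$. At a listed step, it deletes the listed feature and records level $l$, or stops if that feature is absent. At any other step, it follows the algorithm with level $l$ omitted.

If the list consists of the actual deletions at level $l$, the replay equals the actual run, including the levels recorded. This follows by induction on the steps. At a listed step the two agree by construction. At an unlisted step, either a lower level acts or level $l$ has no feature below its threshold, so omitting level $l$ changes nothing.

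For a fixed list, the projection $\Pi_{l'}$ produced by the replay is nonrandom. Apply (\ref{eqn:chisq}) with $x=(2K+1)\Lambda$ and sum over lists. The failure probability is at most
\[
\sum_{K\ge0}k^{2K}e^{-(2K+1)\Lambda}\le e^{-\Lambda}\sum_{K\ge0}64^{-K}=\tfrac{64}{63}e^{-\Lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:certify}]
Let $M^\circ$ be the model obtained by running the algorithm with level $L$ omitted. It is independent of $\xi_L$. Each of the bounds
\begin{equation}\label{eqn:top}
|\ip{v_{j.M^\circ\setminus j}}{\xi_L}|\le2\sqrt\Lambda\ \text{ for all }j\in M^\circ,
\qquad\|P_{M^\circ}\xi_L\|^2\le4\Lambda|M^\circ|
\end{equation}
fails with probability at most $e^{-\Lambda}$. The first follows from the Gaussian tail bound and $ke^{-2\Lambda}\le e^{-\Lambda}$. The second follows from (\ref{eqn:chisq}).

Assume (\ref{eqn:top}) and all $2L+1$ instances of Lemma \ref{lem:replay}. Since $L\le k$, the total failure probability is at most $\{\frac{64}{63}(2k+1)+2\}e^{-\Lambda}\le\alpha$. The case $l'=l$ of the lemma gives
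\begin{equation}\label{eqn:own}
\|\Pi_l\xi_l\|^2\le10K_l\Lambda ,
\end{equation}
where the case $K_l=0$ is trivial.

\medskip\noindent\emph{The number of deletions halves.}
Let $v$ be a direction deleted at level $l+1$. Level $l$ accepted the model at that step, so
\[
|\ip v{Y_l}|\ge\lambda_l\qquad\text{and}\qquad|\ip v{Y_{l+1}}|<\lambda_l-\tilde\sigma\Delta .
\]
Hence $|\ip v{\xi_l-\xi_{l+1}}|>\Delta=7\sqrt\Lambda$. Summing squares over these orthonormal directions and using the triangle inequality,
\[
7\sqrt{K_{l+1}\Lambda}\le\|\Pi_{l+1}\xi_l\|+\|\Pi_{l+1}\xi_{l+1}\| .
\]
Suppose $K_{l+1}>K_l/2$. Then $K_{l+1}\ge1$ and $2K_l+1\le4K_{l+1}$, so Lemma \ref{lem:replay} gives $\|\Pi_{l+1}\xi_l\|^2\le13K_{l+1}\Lambda$. With (\ref{eqn:own}), this implies $7\le\sqrt{13}+\sqrt{10}$, which is false.

Therefore $K_{l+1}\le K_l/2$ for every $l<L$, and $K_L\le k2^{-L}<1$. Level $L$ makes no deletion, so $M=M^\circ$.

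\medskip\noindent\emph{Part (a).}
For $j\in M$, put $v=v_{j.M\setminus j}$. Then
\[
\hat\beta_j=\frac{\ip v{Y_L}}{\|Q_{M\setminus j}x_j\|},\qquad\beta_j^M=\frac{\ip v\mu}{\|Q_{M\setminus j}x_j\|}.
\]
The stopping rule gives $|\ip v{Y_L}|\ge\lambda_L=7\tilde\sigma\sqrt\Lambda$, while (\ref{eqn:top}) gives $|\ip v{Y_L-\mu}|\le2\tilde\sigma\sqrt\Lambda$. This proves (a).

\medskip\noindent\emph{Part (b).}
The deletion rule and (\ref{eqn:own}) give
\[
\|\Pi_l\mu\|\le\|\Pi_lY_l\|+\tilde\sigma\|\Pi_l\xi_l\|\le\sqrt{K_l}\,(\lambda_l+\tilde\sigma\Delta)\le\sqrt{K_l}\,(L+2)\tilde\sigma\Delta .
\]
By (\ref{eqn:decomp}), (\ref{eqn:top}) and $|M|+\sum_lK_l=k$,
\[
\|\X_M\hat\beta-\mu\|^2=\|Q_S\mu\|^2+\sum_l\|\Pi_l\mu\|^2+\tilde\sigma^2\|P_M\xi_L\|^2\le\|Q_S\mu\|^2+k(L+2)^2\tilde\sigma^2\Delta^2 .
\]
Since $L+2\le\log_2(8k)$, this proves (b).

Finally, the algorithm computes $L+1$ least-squares fits for each of at most $k+1$ models, which takes polynomial time.
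\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:oracle}]
The analysis of the first stage is the standard one \cite{BM01}. Here $S$ minimizes $\|Q_SY^A\|^2+\pen(|S|)$. Its columns are linearly independent because the penalty is strictly increasing.

Let $\epsilon^A=Y^A-\mu\sim N_n(0,2\sigma^2I)$. Apply (\ref{eqn:chisq}) to each nonempty set $C$ with $x=|C|\log(2d/\alpha)$. A union bound shows that, with probability at least $1-\alpha$,
\[
\|P_C\epsilon^A\|^2\le12\,\sigma^2|C|\log(2d/\alpha)\qquad\text{for all }C .
\]
Fix $B$, and put $\hat f=P_SY^A$ and $f=P_B\mu$. By the definition of $S$,
\[
\|\hat f-\mu\|^2+\pen(|S|)\le\|f-\mu\|^2+\pen(|B|)+2\ip{\epsilon^A}{\hat f-f}.
\]
The last term is at most
\[
4\|P_{S\cup B}\,\epsilon^A\|^2+\tfrac14\|\hat f-f\|^2\le\tfrac12\left\{\pen(|S|)+\pen(|B|)+\|\hat f-\mu\|^2+\|f-\mu\|^2\right\}.
\]
Since $\|Q_S\mu\|\le\|\hat f-\mu\|$, it follows that
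\[
\|Q_S\mu\|^2+\pen(|S|)\le3\{\|Q_B\mu\|^2+\pen(|B|)\}.
\]
If $S=\emptyset$ we are done. Otherwise apply Theorem \ref{thm:certify}, whose additional error $98\sigma^2|S|\,T(|S|)$ is at most $\pen(|S|)$.
\end{proof}

\end{document}
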